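\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,dsfont,hyperref}
\usepackage[letterpaper, portrait, margin=25.5mm]{geometry}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\8}{\infty}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Se}{\mathbb{S}}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{question}[dummy]{Question}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}

\begin{document}

\title{A Banach--Mazur theorem for order convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every separable Banach lattice is lattice isometric to a sublattice of $\Co([0,1],L_{1})$ which is regular and order closed, and in which a set is order bounded as soon as it is order bounded in the whole space. Thus, the order, unbounded order (uo) and relative uniform convergences of all separable Banach lattices are restrictions of the corresponding convergences of a single classical space. The interval can be replaced with a compact metrizable space $K$ iff the isolated points of $K$ are not dense. As an application, we show that order convergence of sequences in $\Co([0,1],L_{1})$ is neither analytic nor coanalytic. We also prove that in any Banach lattice with a Fatou norm, uo convergence of a sequence is the same as almost everywhere convergence with respect to a generic positive functional.\\

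\emph{Keywords:} Banach lattices, Order convergence, Regular sublattices, Universal spaces;

MSC2020 46B42, 46A40, 46A19, 03E15.
\end{abstract}

\section{Introduction}

The standard embedding theorems for Banach lattices preserve the norm and the finite lattice operations, but they say nothing about infinite suprema, and hence nothing about order convergence. A case in point is the lattice version of the Banach--Mazur theorem, due to Leung, Li, Oikhberg and Tursi \cite{llot}: every separable Banach lattice is lattice isometric to a sublattice of $\Co(\Delta,L_{1})$, where $\Delta$ is the Cantor set and $L_{1}=L_{1}[0,1]$. A sublattice inherits the uo convergence only if it is regular, and for the order convergence even regularity is not enough (see \cite[Section 5]{bil}).

Accordingly, these convergences have been identified one class of spaces at a time. For sequences, uo convergence is convergence almost everywhere in $L_{p}$ (see \cite{gtx}), and convergence on a comeager set in $\Co(K)$ (see \cite{bt}). General Banach lattices can be very far from both models. Building on an unpublished example of Elliott, Avil\'es, Taylor and Tradacete \cite{att} constructed a separable Banach lattice whose norm is weakly Fatou but not equivalent to a Fatou norm. Together with Rosendal they found a proper transfinite hierarchy of weakenings of the Fatou property, which governs the Borel complexity of order convergence in separable Banach lattices (see \cite{artt}; for related properties see \cite{bil2}).

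The purpose of this article is to show that one classical space nevertheless contains all of these convergences. Our main result (Theorem \ref{main} and Corollary \ref{conv}) is that \emph{every separable Banach lattice admits a lattice isometry into $\Co([0,1],L_{1})$ which is at the same time an embedding with closed range for the order, uo and relative uniform convergences}. No order completeness or Fatou-type property is assumed.\medskip

In Section \ref{funs} we express order bounds through positive functionals. A Banach lattice may have no nonzero order continuous functionals, but we show (Corollary \ref{dense}) that a net which decreases to zero is always eventually small at each point of a dense open subset of the dual cone, taken with the bounded weak* topology. The positive part of the dual ball can be used instead of the cone precisely when the norm is Fatou. In this case uo convergence of sequences is almost everywhere convergence with respect to a generic functional (Theorem \ref{fatou}).

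Section \ref{fams} contains two topological lemmas. The first one realizes positive functionals as a continuous family of homomorphisms into $L_{1}$. It is a form of the Blackwell--Dubins version of the Skorokhod representation theorem \cite{bd}, and it already yields the theorem of \cite{llot}. The second one perturbs finitely many maps, on disjoint sets, so that they become open at prescribed points.

The main theorem is proven in Section \ref{embs}. The difficulty is that regularity calls for functionals of arbitrarily large norm, while an isometry only allows functionals of norm at most one. We place the large functionals on short dyadic intervals, and change just one interval of each generation at each point. This is sufficient, because a function cannot exceed its average on both halves of an interval.

In Section \ref{bors} we deduce (Theorem \ref{borel}) that order convergence of sequences in $\Co([0,1],L_{1})$ is neither analytic nor coanalytic, and so this space lies outside of the whole hierarchy of \cite{artt}. We are not aware of an earlier example of a separable Banach lattice with non-Borel order convergence.\bigskip

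\textbf{Order convergence. }All vector lattices are real and Archimedean, and a \emph{homomorphism} is a linear map which preserves the lattice operations. A net $(f_{\alpha})$ in a vector lattice $F$ converges to $f$ \emph{in order} if there is $G\subset F$ with $\bigwedge G=0_{F}$ such that every $g\in G$ eventually dominates $|f_{\alpha}-f|$. It \emph{uo converges} to $f$ if $|f_{\alpha}-f|\wedge h$ is order null, for every $h\in F_{+}$. The two notions agree for order bounded nets. The net converges to $f$ \emph{relatively uniformly} if there is $h\in F_{+}$ such that, for every $\varepsilon>0$, eventually $|f_{\alpha}-f|\le\varepsilon h$. A set is closed with respect to a convergence if it contains the limits of its nets. A sublattice $E\subset F$ is \emph{regular} if every subset of $E$ with infimum $0$ in $E$ has infimum $0$ in $F$; it is enough to test downward directed sets.

We will use the following results from Bilokopytov's article \cite{bil}. The first one, and a part of the third, go back to Papangelou (see also \cite{gtx}).

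\begin{itemize}
\item[(A)] If $E$ is regular in $F$, then a net in $E$ is uo-null in $E$ iff it is uo-null in $F$. The same is true for order convergence, provided that the net is order bounded in $E$ (\cite[Theorem 5.3]{bil}).
\item[(B)] If $E$ is regular in $F$ and contains the supremum of every upward directed subset of $E_{+}$ which has a supremum in $F$, then $E$ is uo-closed, and so order closed (\cite[Theorem 9.1 and Remark 9.2]{bil}).
\item[(C)] A net $(f_{\alpha})\subset F_{+}$ is uo-null iff there is no $h>0_{F}$ such that $\bigvee_{\alpha\ge\alpha_{0}}h\wedge f_{\alpha}=h$, for all $\alpha_{0}$. This holds iff for every $h>0_{F}$ there is $e\in(0_{F},h]$ which is eventually disjoint from $(f_{\alpha}-h)^{+}$ (\cite[Theorem 6.2]{bil}).
\item[(D)] A regular sublattice of a Banach lattice is order dense in its norm closure (\cite[Corollary 9.5 and Example 9.7]{bil}).
\end{itemize}

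The basic facts about Banach lattices can be found in \cite{ab}.

\section{Order convergence and positive functionals}\label{funs}

In this section $F$ is a Banach lattice, not necessarily separable. Let $P=F^{*}_{+}$ and $B=\{\mu\in P:~\|\mu\|\le1\}$. The set $B$ is convex and weak* compact, and $\|f^{+}\|=\max_{\mu\in B}\mu(f)$, for every $f\in F$.

We endow $F^{*}$ with the \emph{bounded weak* topology}, i.e. the finest topology which agrees with the weak* topology on every ball. By the Banach--Dieudonn\'e theorem this topology is locally convex, and its continuous linear functionals are exactly the evaluations at the elements of $F$ (see \cite[V.5.4--V.5.6]{ds}). Since $P$ is weak* closed, $O\subset P$ is open in $P$ iff $O\cap nB$ is weak* open in $nB$, for every $n\in\N$.

\begin{proposition}\label{sep}
Let $\varnothing\ne G\subset F$ be directed upward, let $O$ be open in $P$, and let $c\in\R$ be such that $\mu(g)\le c$, for all $\mu\in O$ and $g\in G$. Then, for every $\mu_{0}\in O$ there is an upper bound $h\in F$ of $G$ with $\mu_{0}(h)\le c$.
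\end{proposition}
\begin{proof}
Let $V\subset F^{*}$ be an open convex neighborhood of $\mu_{0}$ with $V\cap P\subset O$. Since $G$ is directed,
$$\Gamma=\{(\mu,t)\in P\times\R:~ t\le\mu(g),\mbox{ for some }g\in G\}$$
is a convex cone. It does not meet the open convex set $V\times(c,\8)$. By the Hahn--Banach theorem there are $h\in F$ and $\lambda\in\R$ such that $\mu(h)-\lambda t$ is nonnegative on $\Gamma$ and negative on $V\times(c,\8)$.

For $g\in G$ and $t>c$ we get $\lambda\mu_{0}(g)\le\mu_{0}(h)<\lambda t$. As $\mu_{0}(g)<t$, it follows that $\lambda>0$, and we may assume that $\lambda=1$. Then $\mu_{0}(h)\le c$. Also, $\mu(h)\ge\mu(g)$, for all $\mu\in P$ and $g\in G$, which means that $h\ge G$.
\end{proof}

\begin{corollary}\label{dense}
A decreasing net $(f_{\alpha})\subset F_{+}$ has infimum $0_{F}$ iff for every $\varepsilon>0$ the open set $\{\mu\in P:~\inf_{\alpha}\mu(f_{\alpha})<\varepsilon\}$ is dense in $P$.
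\end{corollary}
\begin{proof}
If this set misses a neighborhood of $\mu_{0}$, then Proposition \ref{sep} applied to $G=\{-f_{\alpha}\}$ produces a lower bound $h$ of the net with $\mu_{0}(h)\ge\varepsilon$, so that $h\not\le0_{F}$. Conversely, if $h>0_{F}$ is a lower bound, then the set misses the nonempty open set $\{\mu\in P:~\mu(h)>\varepsilon\}$.
\end{proof}

Let us see what happens if $P$ is replaced with $B$. The norm of $F$ is \emph{Fatou} if $0_{F}\le f_{\alpha}\uparrow f$ implies $\|f_{\alpha}\|\uparrow\|f\|$. For $\mu\in P$ let $L_{1}(\mu)$ be the completion of $F/\{f:~\mu(|f|)=0\}$ with respect to the norm $\mu(|f|)$. By Kakutani's theorem this is a space of integrable functions, and the natural map from $F$ into it is a homomorphism.

\begin{theorem}\label{fatou}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] The norm of $F$ is Fatou;
\item[(ii)] If $f_{\alpha}\downarrow0_{F}$, then $\mu(f_{\alpha})\downarrow0$ for a comeager set of $\mu\in B$.
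\end{itemize}
In this case a sequence in $F$ is uo-null iff it converges to $0$ almost everywhere in $L_{1}(\mu)$ for a comeager set of $\mu\in B$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): For $\varepsilon>0$ the set $D=\{\mu\in B:~\inf_{\alpha}\mu(f_{\alpha})<\varepsilon\}$ is convex and open in $B$, and it is enough to show that it is dense. If it is not, there is $h\in F$ with $\sup_{\mu\in D}\mu(h)<\|h^{+}\|$. Fix $r>\|h\|/\varepsilon$. For every $\alpha$ take $\mu\in B$ with $\mu(h-rf_{\alpha})=\|(h-rf_{\alpha})^{+}\|$. Then $r\mu(f_{\alpha})\le\mu(h)\le\|h\|$, so that $\mu\in D$, and $\mu(h)\ge\|(h-rf_{\alpha})^{+}\|$. Since $(h-rf_{\alpha})^{+}\uparrow h^{+}$, this contradicts (i).\medskip

(ii)$\Rightarrow$(i): If $0_{F}\le f_{\alpha}\uparrow f$, then $\mu(f)=\sup_{\alpha}\mu(f_{\alpha})\le\sup_{\alpha}\|f_{\alpha}\|$ for a dense set of $\mu\in B$.\medskip

Now assume (ii), and let $(f_{n})\subset F_{+}$. If this sequence is uo-null, take $e\in F_{+}$ such that every $f_{n}$ is dominated by a multiple of $e$. The tails of $(f_{n}\wedge e)$ are dominated by a net which decreases to $0_{F}$. For a comeager set of $\mu$ this net is norm null in $L_{1}(\mu)$. For such $\mu$ we have $f_{n}\wedge e\to0$, and hence $f_{n}\to0$, almost everywhere.

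If the sequence is not uo-null, by (C) there is $h>0_{F}$ with $\bigvee_{n\ge m}h\wedge f_{n}=h$, for every $m$. By (ii) these countably many equalities hold in $L_{1}(\mu)$ for a comeager set of $\mu$, and then $\limsup f_{n}\ge h$ almost everywhere. Since $\mu(h)>0$ on a nonempty open subset of $B$, the convergence fails for a nonmeager set of $\mu$.
\end{proof}

\section{Continuous families of functionals}\label{fams}

In this section $F$ is a nonzero separable Banach lattice, and $(f_{n})$ is a dense sequence in its unit ball. The norm $\sum2^{-n}|\mu(f_{n})|$ on $F^{*}$ induces the weak* topology on bounded sets, and so each $nB$ may be viewed as a compact convex subset of a normed space.

\begin{lemma}[cf. \cite{bd} and \cite{llot}]\label{skor}
There are homomorphisms $T_{\mu}:F\to L_{1}[0,\8)$, for $\mu\in P$, such that for every $f\in F$ we have $\int T_{\mu}f=\mu(f)$, and the map $\mu\mapsto T_{\mu}f$ is weak*-to-norm continuous on each $nB$.
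\end{lemma}
\begin{proof}
Let $e=\sum2^{-n}|f_{n}|$. The principal ideal $F_{e}$ is an AM-space with unit $e$. Its closed sublattice generated by $e$ and the $f_{n}$'s is separable, and so it can be identified with $\Co(Q)$, where $Q$ is a compact metric space and $e=\1$. Note that $\Co(Q)$ is norm dense in $F$.

For each $n$ choose a finite continuous partition of unity $(\varphi^{n}_{i})_{i}$ on $Q$ with supports of diameter at most $\frac1n$. For a multi-index $s=(s_{1},\dots,s_{n})$ let $\varphi_{s}=\varphi^{1}_{s_{1}}\cdots\varphi^{n}_{s_{n}}$. Discard the multi-indices with $\varphi_{s}=0$, and for the remaining ones pick $x_{s}\in Q$ with $\varphi_{s}(x_{s})>0$. For $\mu\in P$ divide $[0,\mu(e))$ into consecutive half-open intervals $D_{s}(\mu)$ of length $\mu(\varphi_{s})$, where $s$ runs through the multi-indices of length $n$ in the lexicographic order. If $s'$ extends $s$, then $D_{s'}(\mu)\subset D_{s}(\mu)$. The formula
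$$T^{n}_{\mu}f=\sum_{|s|=n}f(x_{s})\1_{D_{s}(\mu)}$$
defines a homomorphism on $\Co(Q)$. Moreover, $T^{n}_{\mu}f$ depends continuously on $\mu$, since so do the endpoints of the intervals.

Let $\delta_{n}$ be the maximal oscillation of $f\in\Co(Q)$ on the sets of diameter at most $\frac1n$. For $m\ge n$ we have
$$\|T^{m}_{\mu}f-T^{n}_{\mu}f\|_{1}\le\delta_{n}\mu(e)\qquad\mbox{and}\qquad\Big|\int T^{n}_{\mu}f-\mu(f)\Big|\le\delta_{n}\mu(e).$$
Hence, $T_{\mu}f=\lim T^{n}_{\mu}f$ exists uniformly on bounded subsets of $P$, and has the required properties for $f\in\Co(Q)$. Since $\|T_{\mu}f\|_{1}=\mu(|f|)\le\|\mu\|\|f\|$, each $T_{\mu}$ extends to $F$ by continuity, and these properties persist.
\end{proof}

We need two standard facts about a compact metric space $K$. First, a nonempty open subset of $K$ without isolated points contains a nowhere dense copy of $\Delta$. Second, let $Z$ be a nonempty compact convex subset of a normed space. Then $Z$ is a continuous image of $\Delta$, and by Dugundji's theorem \cite{dug} every continuous map from a closed subset of $K$ into $Z$ extends to a continuous map from $K$ into $Z$.

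\begin{lemma}\label{open}
Let $K$ and $Z$ be as above, let $W\subset K$ be open and without isolated points, and let $A\subset W$ be nonempty, compact and nowhere dense. For any continuous $\varphi_{1},\dots,\varphi_{N}:K\to Z$ there are continuous $\psi_{1},\dots,\psi_{N}:K\to Z$ and a compact nowhere dense set $A'$ with $A\subset A'\subset W$ such that:
\begin{itemize}
\item[(i)] For every $p\in K$ there is at most one $i$ with $\psi_{i}(p)\ne\varphi_{i}(p)$, and there is none if $p\in A$ or $p\notin W$.
\item[(ii)] If $V$ is a neighborhood of $p\in A$, then $\psi_{i}(V\cap A')$ is a neighborhood of $\varphi_{i}(p)$ in $Z$, for every $i$.
\end{itemize}
\end{lemma}
\begin{proof}
By listing finer and finer finite nets in $A$, each of them $N$ times, we find $p_{j}\in A$, $i_{j}\le N$ and $0<r_{j}\to0$ with the following property: for every $p\in A$ and $i\le N$ there are infinitely many $j$ such that
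\begin{equation}\label{net}
i_{j}=i,\qquad d(p,p_{j})<r_{j},\qquad\|\varphi_{i}(p)-\varphi_{i}(p_{j})\|<r_{j}.
\end{equation}
Choose inductively nonempty open sets $V_{j}$ whose closures are pairwise disjoint and contained in $W\setminus A$, and such that $V_{j}$ lies in the $r_{j}$-ball around $p_{j}$. This is possible, since $A$ is nowhere dense, and the previously chosen closures miss a neighborhood of $p_{j}$.

Let $C_{j}\subset V_{j}$ be a nowhere dense copy of $\Delta$, and let $Z_{j}=\{z\in Z:~\|z-\varphi_{i_{j}}(p_{j})\|\le r_{j}\}$. Take a continuous $\gamma_{j}:K\to Z_{j}$ with $\gamma_{j}(C_{j})=Z_{j}$, and a continuous $\lambda_{j}:K\to[0,1]$ which equals $1$ on $C_{j}$ and vanishes outside of $V_{j}$. Define
$$\psi_{i}=\varphi_{i}+\sum_{j:\,i_{j}=i}\lambda_{j}(\gamma_{j}-\varphi_{i}),\qquad A'=A\cup\bigcup_{j}C_{j}.$$
The summands have disjoint supports, and they tend to $0$ uniformly because $\varphi_{i}$ is uniformly continuous. Hence, $\psi_{i}$ is continuous. It takes values in $Z$ by convexity, and (i) is clear. The set $A'$ is compact since $r_{j}\to0$, and it is nowhere dense by the Baire theorem. Finally, let $V$, $p$ and $i$ be as in (ii). If $j$ satisfies \eqref{net} and is large enough, then $C_{j}\subset V$, and $\psi_{i}(C_{j})=Z_{j}$ is a neighborhood of $\varphi_{i}(p)$ in $Z$.
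\end{proof}

\section{The embedding theorem}\label{embs}

Throughout this section $K$ is a compact metric space, and $U=\Co(K,L_{1})$ is the Banach lattice of continuous maps from $K$ into $L_{1}$, with the pointwise order and the supremum norm. Note that $U$ is separable.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] The isolated points of $K$ are not dense in $K$;
\item[(ii)] For every separable Banach lattice $F$ there is an isometric homomorphism $J:F\to U$ such that:
\begin{itemize}
\item[(a)] $JF$ is a regular sublattice of $U$;
\item[(b)] $G\subset F$ is order bounded in $F$ whenever $JG$ is order bounded in $U$;
\item[(c)] $JF$ is uo-closed, and in particular order closed, in $U$;
\end{itemize}
\item[(iii)] $U$ has a regular sublattice which is lattice isomorphic to $\Co[0,1]$.
\end{itemize}
\end{theorem}

The substance of the theorem is (i)$\Rightarrow$(ii). Assume (i), and fix a nonzero separable Banach lattice $F$. We will construct $J$ first, and then prove a lemma from which (a), (b) and (c) all follow. It is convenient to replace $L_{1}$ with the lattice isometric space $L_{1}([0,1)\times[0,\8))$.\medskip

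\textbf{The functionals. }Let $W\subset K$ be a nonempty open set without isolated points, and let $C$ and $A_{0}$ be disjoint nowhere dense copies of $\Delta$ in $W$. The numbers $c_{n}=1+\sum_{m\ge n}2m2^{-m}$ decrease from $c_{1}=5$ to $1$. Take a continuous $\theta:K\to[0,1]$ which vanishes outside of $W$, such that $\theta^{-1}(1)=C$ and $0<\theta<\frac15$ on $A_{0}$. Put
$$W_{n}=\{0<\theta<1/c_{n}\},\qquad W_{\8}=\bigcup_{n}W_{n}=\{0<\theta<1\}.$$
These sets are open, and $A_{0}\subset W_{1}\subset W_{2}\subset\dots\subset W$.

Let $\D_{n}$ be the partition of $[0,1)$ into $2^{n}$ dyadic intervals. For $n\ge1$ and $I\in\D_{n}$ let $\widehat{I}$ be the element of $\D_{n-1}$ which contains $I$. Start with a continuous $\mu_{[0,1)}:K\to B$ which maps each of $C$ and $A_{0}$ onto $B$. At step $n\ge1$ apply Lemma \ref{open} to $W_{n}$, $A_{n-1}$, $Z=nB$ and the maps $\varphi_{I}=\mu_{\widehat{I}}$, for $I\in\D_{n}$. Then add a finite $\frac1n$-net of $W_{n}$ to the resulting compact set. This produces continuous maps $\mu_{I}:K\to nB$, for $I\in\D_{n}$, and a compact nowhere dense set $A_{n}$ such that:

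\begin{itemize}
\item[(P1)] $A_{n-1}\subset A_{n}\subset W_{n}$, and $A_{n}$ contains a $\frac1n$-net of $W_{n}$.
\item[(P2)] For every $p\in K$ there is at most one $I\in\D_{n}$ with $\mu_{I}(p)\ne\mu_{\widehat{I}}(p)$, and there is none if $p\in A_{n-1}$ or $p\notin W_{n}$.
\item[(P3)] If $V$ is a neighborhood of $p\in A_{n-1}$ and $I\in\D_{n}$, then $\mu_{I}(V\cap A_{n})$ is a neighborhood of $\mu_{\widehat{I}}(p)$ in $nB$.
\end{itemize}

By (P1) the set $\bigcup_{n}A_{n}$ is dense in $W_{\8}$.\medskip

\textbf{The homomorphism. }Let $T_{\mu}$ be as in Lemma \ref{skor}. For $n\ge0$ define a homomorphism $S_{n}:F\to U$ by
$$[S_{n}f(p)](r,t)=\sum_{I\in\D_{n}}\1_{I}(r)\,[T_{\mu_{I}(p)}f](t).$$
By (P2) the functions $S_{n}f(p)$ and $S_{n-1}f(p)$ differ over at most one $I\in\D_{n}$, and the two functionals involved have norm at most $n$. Hence,
$$\|S_{n}f(p)-S_{n-1}f(p)\|_{1}\le2n2^{-n}\|f\|,$$
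and the left hand side vanishes if $p\in A_{n-1}$ or $p\notin W_{n}$. It follows that $(S_{n})$ converges in the operator norm to a homomorphism $S$. We put $Jf=\theta\cdot Sf$.

Let us check that $J$ is an isometry. If $p\in W_{\8}$ and $n$ is the first index with $p\in W_{n}$, then $\|Jf(p)\|_{1}\le\theta(p)c_{n}\|f\|\le\|f\|$. If $p\notin W_{\8}$, then $\|Jf(p)\|_{1}=\theta(p)\,\mu_{[0,1)}(p)(|f|)\le\|f\|$, and equality is attained at some $p\in C$.

For $p\in W_{\8}$ and a dyadic interval $I$ consider the positive functional on $U$ given by
$$\langle u\rangle_{p,I}=\frac{1}{\theta(p)|I|}\int_{I\times[0,\8)}u(p).$$
This number depends continuously on $p$, and it is the mean of the corresponding numbers for the two halves of $I$. Call $(p,I)$ an \emph{admissible pair} of rank $n\ge0$ if $p\in A_{n}$ and $I\in\D_{n}$. For such a pair $Sf(p)=S_{n}f(p)$, and so
\begin{equation}\label{eval}
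\langle Jf\rangle_{p,I}=\mu_{I}(p)(f),\qquad\mbox{for every }f\in F.
\end{equation}

\begin{lemma}\label{key}
Let $(p,I)$ be admissible, let $\varnothing\ne G\subset F$, $u\in U$ and $c\in\R$.
\begin{itemize}
\item[(i)] If $G$ is directed upward, $JG\le u$ and $\langle u\rangle_{p,I}<c$, then $G$ has an upper bound $h\in F$ with $\langle Jh\rangle_{p,I}\le c$.
\item[(ii)] If $G$ is directed downward, $JG\ge u$ and $\langle u\rangle_{p,I}>c$, then $G$ has a lower bound $h\in F$ with $\langle Jh\rangle_{p,I}\ge c$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (ii) follows from (i) by changing signs. To prove (i), let
$$O_{n}=\{\mu_{I'}(q):~(q,I')\mbox{ is admissible of rank }n,~\langle u\rangle_{q,I'}<c\},\qquad O=\bigcup_{n\ge0}O_{n}.$$
We claim that $O_{n+1}$ is a neighborhood in $(n+1)B$ of each point of $O_{n}$. Indeed, let $(q,I')$ be admissible of rank $n$ with $\langle u\rangle_{q,I'}<c$. One of the two halves $I''$ of $I'$ satisfies $\langle u\rangle_{q,I''}<c$. By continuity there is a neighborhood $V\subset W_{\8}$ of $q$ such that $\langle u\rangle_{q',I''}<c$, for every $q'\in V$. Hence, $O_{n+1}$ contains $\mu_{I''}(V\cap A_{n+1})$, which by (P3) is a neighborhood of $\mu_{I'}(q)$ in $(n+1)B$.

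In particular, the sets $O_{n}$ increase. If $\nu\in O\cap mB$, then $\nu\in O_{n}$, for some $n\ge m$, and so $O_{n+1}\cap mB$ is a neighborhood of $\nu$ in $mB$. Thus, $O$ is open in $P$.

If $\nu=\mu_{I'}(q)\in O$, with $(q,I')$ as above, and $g\in G$, then \eqref{eval} gives $\nu(g)=\langle Jg\rangle_{q,I'}\le\langle u\rangle_{q,I'}<c$. Since $\mu_{I}(p)\in O$, Proposition \ref{sep} yields an upper bound $h$ of $G$ with $\langle Jh\rangle_{p,I}=\mu_{I}(p)(h)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii): We verify the three properties for the isometry $J$ constructed above.\medskip

(a): Let $G\subset F$ be directed downward with $\bigwedge G=0_{F}$, and assume that $0_{U}<u\le JG$. Then $\{p:~u(p)\ne0\}$ is a nonempty open subset of $\{\theta>0\}=W_{\8}\cup C$. Since $C$ is nowhere dense, this set meets $W_{\8}$, and hence it meets some $A_{n}$. Therefore, there is an admissible pair with $\langle u\rangle_{p,I}>0$. By part (ii) of Lemma \ref{key}, $G$ has a lower bound $h$ with $\langle Jh\rangle_{p,I}>0$. This is impossible, since $h\le0_{F}$. Thus, $\bigwedge JG=0_{U}$.\medskip

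(b): If $G\ne\varnothing$ and $JG\subset[-u,u]$, apply part (i) of Lemma \ref{key}, with any admissible pair, to the set of all finite suprema of the elements $|g|$, for $g\in G$.\medskip

(c): In view of (a) and (B), it is enough to take an upward directed $\varnothing\ne G\subset F_{+}$ such that $u=\bigvee JG$ exists in $U$, and show that $u\in JF$. Let $H$ be the set of all upper bounds of $G$ in $F$, which is nonempty by (b). Let $L$ be the set of all lower bounds of $H$ in $F$. Then $H$ is directed downward, $L$ is directed upward, and $u\le JH$.

Let us show that $JL\le u$. Fix $l\in L$, and assume that $0_{F}\le w\le(l-g)^{+}$, for every $g\in G$. Then $w\le h-g$, for all $h\in H$ and $g\in G$, and so $H-w\subset H$. By iteration $nw\le h-g$, for every $n$, whence $w=0_{F}$. Thus, $\bigwedge_{g\in G}(l-g)^{+}=0_{F}$, and by (a) we get
$$(Jl-u)^{+}\le\bigwedge_{g\in G}(Jl-Jg)^{+}=0_{U}.$$

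Now let $\mu\in B$ and $\varepsilon>0$. There is $p\in A_{0}$ with $\mu_{[0,1)}(p)=\mu$. Apply part (i) of Lemma \ref{key} to $G$, and part (ii) to $H$, at the admissible pair $(p,[0,1))$. By \eqref{eval} we obtain $h\in H$ and $l\in L$ such that
$$\mu(h)\le\langle u\rangle_{p,[0,1)}+\varepsilon\qquad\mbox{and}\qquad\mu(l)\ge\langle u\rangle_{p,[0,1)}-\varepsilon.$$
Hence, the downward directed set $H-L\subset F_{+}$, viewed as a family of continuous functions on the compact space $B$, has pointwise infimum $0$. By Dini's theorem it contains elements of arbitrarily small norm. Since $0_{U}\le u-Jl\le J(h-l)$, it follows that $u$ belongs to the norm closure of $JF$, which is $JF$.\medskip

(ii)$\Rightarrow$(iii) is trivial.\medskip

(iii)$\Rightarrow$(i): If $p$ is isolated, then $u\mapsto\int u(p)$ is a positive order continuous functional on $U$. If the isolated points are dense, one of these functionals is nonzero on any given nonzero sublattice, and its restriction is order continuous if the sublattice is regular. However, $\Co[0,1]$ has no nonzero order continuous functionals (see \cite{ab}).
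\end{proof}

\begin{corollary}\label{conv}
Let $J:F\to U$ be as in Theorem \ref{main}, and let $\eta$ be the norm, relative uniform, order or uo convergence. For a net $(f_{\alpha})\subset F$ and $u\in U$ we have $Jf_{\alpha}\xrightarrow[]{\eta}u$ in $U$ iff $u=Jf$, for some $f\in F$ such that $f_{\alpha}\xrightarrow[]{\eta}f$ in $F$.
\end{corollary}
\begin{proof}
The case of the norm is clear. Each of the other three convergences implies uo convergence, and so $JF$ is $\eta$-closed by (c). Hence, we may assume that $u=0_{U}$. The claim for uo convergence follows from (a) and (A). An order null net has an order bounded tail, and so the claim for order convergence follows from (a), (b) and (A). Finally, for $v\in U_{+}$ the set $\{f\in F_{+}:~Jf\le v\}$ has an upper bound $h$ by (b), and then $|Jf_{\alpha}|\le\varepsilon v$ implies $|f_{\alpha}|\le\varepsilon h$. The converse for the relative uniform convergence is obvious.
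\end{proof}

In particular, $J$ commutes with taking the order or uo closure of any subset of $F$, as well as with every transfinite iterate of the corresponding adherence. Let us also determine to what extent completeness is needed.

\begin{corollary}
A separable normed lattice is lattice isometric to a regular sublattice of $\Co([0,1],L_{1})$ iff it is order dense in its norm completion.
\end{corollary}
\begin{proof}
Necessity follows from (D). For sufficiency apply Theorem \ref{main} to the completion, and recall that order dense sublattices are regular, and that regularity is transitive.
\end{proof}

\section{Complexity of order convergence}\label{bors}

In this section $U=\Co(K,L_{1})$, where $K$ is a compact metric space whose isolated points are not dense. By Corollary \ref{conv}, any pathology of order convergence which occurs in some separable Banach lattice is present in $U$. We illustrate this with the descriptive complexity of subsets of the Polish space $U^{\N}$.

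Let $\Se$ be the set of all finite sequences in $\N$, let $|t|$ be the length of $t\in\Se$, and let $t^{\frown}k$ be $t$ followed by $k$. A \emph{tree} is a subset of $\Se$ which is closed under initial segments. It is \emph{well-founded} if it has no infinite branch. The trees form a closed subset of $2^{\Se}$, in which the well-founded ones form a complete coanalytic, and hence non-analytic, set (see \cite[Theorem 27.1]{kec}).

The weights in the next example are similar to those used on trees of finite height in \cite{att}, while the elements $v_{t,b}$ are modeled on the conditions of Hechler's forcing.

\begin{example}\label{hech}
Consider the Banach lattice of all $x:\Se\to\R$ with $\|x\|=\sup_{t}2^{-|t|}|x(t)|<\8$. Let $E$ be its closed sublattice generated by $\1$ and the indicators $a_{n,k}$ of the sets $\{t:~|t|\ge n,~t_{n}=k\}$, for $n,k\in\N$. Then $E$ is separable. Every $x\in E$ satisfies
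\begin{equation}\label{lim}
\lim_{k\to\8}x(t^{\frown}k)=x(t),\qquad\mbox{for every }t\in\Se,
\end{equation}
because the generators do, and this property is preserved by the vector lattice operations and by norm limits.

For $t\in\Se$ let $e_{t}\in E$ be the indicator of the set of all extensions of $t$. For $b\in\N^{\N}$ let $v_{t,b}$ be the indicator of the set of those extensions $s$ of $t$ for which $s_{n}\ge b_{n}$, whenever $|t|<n\le|s|$. Note that $v_{t,b}(t)=1$. Also, $v_{t,b}\in E$, since it is within $2^{-N}$ of
$$e_{t}\wedge\bigwedge_{|t|<n\le N}\Big(\1-\sum_{k<b_{n}}a_{n,k}\Big).$$

Let $\Theta$ be a tree, and let $m\in\N$. Call $t\in\Se$ \emph{$m$-dead} if there is no $s\in\Theta$ with $|s|=|t|$ and $s_{n}\le\max(t_{n},m)$, for all $n\le|t|$. Extensions of $m$-dead sequences are $m$-dead. Let $M_{m}(\Theta)$ be the set of minimal $m$-dead sequences. The elements $e_{t}$, for $t\in M_{m}(\Theta)$, are mutually disjoint. Whether a given $t$ belongs to $M_{m}(\Theta)$ is determined by the intersection of $\Theta$ with a finite set. We will use two observations.\medskip

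(1) \emph{If $\Theta$ is well-founded, then $\bigvee_{t\in M_{m}(\Theta)}e_{t}=\1$ in $E$.} It is enough to show that no $x>0_{E}$ is disjoint from all of these $e_{t}$. By \eqref{lim} there is $d\in\N^{\N}$ such that $x$ is positive at all sufficiently long initial segments of $d$. The tree $\{s\in\Theta:~s_{n}\le\max(d_{n},m)\mbox{ for all }n\le|s|\}$ is finitely branching and well-founded, hence finite by K\"onig's lemma. Therefore, all sufficiently long initial segments of $d$ are $m$-dead, and the claim follows.\medskip

(2) \emph{If $b$ is a branch of $\Theta$ and $m\ge b_{n}$, for all $n\le|t|$, then $v_{t,b}\bot e_{s}$, for every $s\in M_{m}(\Theta)$.} Indeed, if $v_{t,b}(s')=1$, then the initial segment of $b$ of length $|s'|$ shows that $s'$ is not $m$-dead.
\qed\end{example}

\begin{theorem}\label{borel}
The set of order null sequences in $U$ is neither analytic nor coanalytic, and the same is true for the set of uo-null sequences. The set of sequences which decrease to $0_{U}$ is complete coanalytic.
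\end{theorem}
\begin{proof}
The last set is coanalytic, since a decreasing positive sequence has infimum $0_{U}$ iff every lower bound of it is below $0_{U}$. By Corollary \ref{conv} it is enough to construct two continuous maps from the space of trees into the set of sequences in $[0_{E},\1]$, where $E$ is as in Example \ref{hech}. The first map will produce decreasing sequences, which are order null precisely for the well-founded trees. The second one will produce order null sequences precisely for the trees which are not well-founded. As all these sequences are order bounded, the same maps also work for uo convergence.\medskip

Enumerate $\Se$, and let $y_{k}=\1-\sum e_{t}$, where $t$ runs through those of the first $k$ elements of $\Se$ which belong to $M_{1}(\Theta)$. This sequence is decreasing, and it depends continuously on $\Theta$. If $\Theta$ is well-founded, then $y_{k}\downarrow0_{E}$ by (1). If $\Theta$ has a branch $b$, then $y_{k}\ge v_{\varnothing,b}>0_{E}$, for every $k$, by (2).\medskip

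Next, let $z_{m,s}=e_{s}$ if $s\in M_{m}(\Theta)$, and $z_{m,s}=0_{E}$ otherwise. Arrange these elements in a sequence using a fixed enumeration of $\N\times\Se$. This sequence also depends continuously on $\Theta$. If $\Theta$ is well-founded, then by (1) each tail of it has supremum $\1$, and so it is not order null.

Assume that $\Theta$ has a branch $b$, and let $h>0_{E}$. Take $t$ with $h(t)>0$, and let $e=h\wedge v_{t,b}>0_{E}$. By (2) there is $m_{0}$ such that $e\bot z_{m,s}$, for all $m\ge m_{0}$ and all $s$. For each $m<m_{0}$ in turn, if $e\wedge z_{m,s}\ne0_{E}$ for some $s$, replace $e$ with $e\wedge z_{m,s}$. After this step $e$ meets $z_{m,s}$ for at most one $s$. We end up with $e\in(0_{E},h]$ which is disjoint from all but finitely many terms of the sequence. According to (C) the sequence is uo-null, and hence order null.
\end{proof}

\begin{remark}
The norms of $\Co[0,1]$ and $L_{1}$ are Fatou, but $U$ has no equivalent Fatou norm. Indeed, by (1) the finite sums of the elements $e_{t}$ with $|t|=n$ increase to $\1$ in $E$, while their norms are equal to $2^{-n}$. Both facts survive the passage to $U$. Taking $n=2$ we also get a sequence $u_{k}\downarrow0_{U}$ with $\|u_{k}(p)\|_{1}\ge\frac14$, for all $k$ and all $p$ in the nonempty open set where $\|J\1(p)\|_{1}>\frac12$. Thus, order convergence in $U$ does not imply that $u_{k}(p)\to0$ almost everywhere for a comeager set of $p$.
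\qed\end{remark}

We finish with two questions.

\begin{question}
For which separable Banach lattices $Y$ does Theorem \ref{main} remain true with $\Co(K,Y)$ in place of $\Co(K,L_{1})$?
\end{question}

\begin{question}
What is the exact descriptive complexity of the set of order null sequences in $\Co([0,1],L_{1})$?
\end{question}

By Corollary \ref{conv}, the answer to the second question is also the optimal bound for all separable Banach lattices.

\end{document}
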